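\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\title{Forced letters in square-free words:\\
distance 2 over five letters and distance 14 over three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, over five letters, any letters forced at pairwise non-adjacent
positions can be completed into an infinite square-free word. Both the distance
and the size of the alphabet are optimal. This settles a case left open by
Rosenfeld, and the smallest admissible distance is now known for every alphabet
with at least four letters. Over three letters, we lower the best known distance
from 19 to 14. Neither proof uses a computer.
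\end{abstract}

\section{Introduction}
A square is a non-empty word $uu$, such as $couscous$, and a word is square-free
when no square occurs in it. Infinite square-free words exist over three letters
by a theorem of Thue \cite{Thue}. While answering questions of Harju
\cite{Harju}, Currie, Harju, Ochem and Rampersad \cite{CHOR} asked whether this
remains true when some of the letters are chosen by an adversary. We consider
the question in the form studied in \cite{Ros20}.

\begin{problem}
Find the least integer $d(k)$ with the following property. Whenever letters of a
$k$-letter alphabet are forced at positions at distance at least $d(k)$ from one
another, some infinite square-free word over this alphabet has these letters at
these positions.
\end{problem}

It was shown in \cite{CHOR} that $6\le d(3)\le30$. Rosenfeld \cite{Ros20}
combined a counting argument with large computations to obtain
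\[
7\le d(3)\le19,\qquad d(4)=3,\qquad 2\le d(5)\le3,\qquad d(k)=2\quad(k\ge6),
\]
and his experiments suggested that $d(5)=2$. To our knowledge these bounds have
not been improved, and the value 19 is the one used in \cite{DOR}. Two
neighbouring problems have been solved since then, but they do not cover this
one. Squares of period 1 are allowed in the nonrepetitive game \cite{Ros24}, and
the theorem on lists of size three \cite{Ros26} needs three available letters at
every position. We show that
\[
d(5)=2\qquad\text{and}\qquad d(3)\le14 .
\]
We do not determine the exact value of $d(3)$.

The proof for five letters builds on the potential argument of Miller
\cite{Miller}, in the form given by Rosenfeld and Shen \cite{RS}, who forbid a
square once its first half has been written. We forbid some squares one step
earlier, and we let the weight of a word depend on its last letters, as in
\cite{Ros22}. The proof for three letters is constructive. It uses the encoding
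of ternary words due to Pansiot \cite{Pansiot} and Shur \cite{Shur}, and it
borrows from \cite{CHOR} the idea of reaching a forced letter by choosing among
interchangeable factors of different lengths. The new point is that long squares
can be excluded by prescribing about one letter in six, at positions that we
remain free to move.

Section \ref{secdef} fixes the notations. Section \ref{secidea} explains the
counting argument, and Section \ref{secfive} applies it to five letters. In
Section \ref{secfamily} we describe a family of ternary square-free words. In
Section \ref{secappl} we fit these words to forced letters and collect the
bounds on $d$.

\section{Definitions and notations}\label{secdef}
A \emph{partial word} over $\Sigma$ is a word $\mu$ over
$\Sigma\cup\{\diamond\}$. The position $i$ is a \emph{hole} if $\mu_i=\diamond$
and is \emph{forced} otherwise. A finite or infinite word $w$ over $\Sigma$ is
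\emph{compatible} with $\mu$ if $w_i=\mu_i$ at every forced position where $w_i$
is defined. A word $z$ has \emph{period} $p$ if $z_i=z_{i+p}$ whenever both are
defined, and the period of a square $uu$ means $|u|$. A \emph{run} is a maximal
factor made of equal symbols. We write $x^+=\max(x,0)$.

\section{Idea of the counting argument}\label{secidea}
Consider a finitely branching rooted tree in which each node $u$ has a weight
$\omega(u)>0$ and a finite set $O(u)$ of proper descendants, its
\emph{obstacles}. The weight of a set is the sum of the weights of its elements.
A node is \emph{alive} if neither it nor any of its ancestors is an obstacle.
The following lemma is a non-uniform variant of \cite[Theorem 1]{RS}.

\begin{lemma}\label{count}
Suppose that every alive node $u$ satisfies
\begin{equation}\label{ineq}
\omega(\text{children of }u)-\omega(O(u))\ge\omega(u).
\end{equation}
Then there is an infinite branch of alive nodes.
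\end{lemma}
\begin{proof}
Let $s_i$ be the weight of the alive nodes of depth $i$. A child of an alive
node is either alive or an obstacle of an alive ancestor. Summing \eqref{ineq}
over the alive nodes of depth less than $n$ therefore gives
$s_1+\dots+s_n\ge s_0+\dots+s_{n-1}$. Hence $s_n\ge s_0>0$, and K\H onig's lemma
applies.
\end{proof}

Suppose that every second letter is forced. Over five letters, each hole has at
least three admissible values. If each filled hole halves the weight, then
\eqref{ineq} tolerates one obstacle ending at each later hole, because
$3-(\frac12+\frac14+\cdots)=2$. There are two candidates for each later hole,
with consecutive periods. However, the forced letter in front of this hole would
be copied from two adjacent letters of $u$, so at most one candidate is possible.
It remains to deal with the shortest squares and with consecutive holes.

\section{Five letters}\label{secfive}
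\begin{theorem}\label{five}
Let $|\Sigma|=5$ and let $\mu$ be an infinite partial word over $\Sigma$ with no
two consecutive forced positions. Then some infinite square-free word is
compatible with $\mu$.
\end{theorem}

By prepending a letter and forcing more positions if necessary, we may assume
that $\mu$ starts with a forced letter and that each run of holes has length 1
or 2. We call these runs \emph{single} and \emph{double blocks}. A block is
\emph{special} if it is the second hole of a factor $a{\diamond}a{\diamond}a'$
of $\mu$, where $a\ne a'$ are letters. A block that follows a special or a double
block is not special.

\paragraph{The tree and its weights.}
The nodes are the words compatible with $\mu$ that stop just before a hole and
have no two equal consecutive letters. They are ordered by the prefix relation.
Put $x_h=2/3$ if the hole $h$ is a special block and $x_h=1/2$ for every other
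hole. Let $\theta(n)$ be the product of the $x_h$ over the holes $h\le n$. A node
$u$ ending at position $n$ has weight $\omega(u)=\gamma(u)\theta(n)$, where
$\gamma(u)=1$ except in two cases.
\begin{itemize}
\item If $u$ ends with a factor $b{\diamond}{\diamond}c$ of $\mu$ whose first
hole is filled with $c$, then $\gamma(u)=3/4$.
\item If $u$ ends at the first hole of a factor $b{\diamond}{\diamond}b$ of
$\mu$, then $\gamma(u)=5/6$ when $u$ has a suffix $bybz$ with $y,z\in\Sigma$, and
$\gamma(u)=3/4$ otherwise.
\end{itemize}

\paragraph{The obstacles.}
A prefix $v$ of a node is \emph{bad} if it ends with a square and its proper
prefixes are square-free. Fix such a square for each bad word. Let $p\ge2$ be its
period, $m$ the last position of its first half, and $i$ the last hole of its
first half. If $i+p$ is forced, we call $v$ \emph{early} and put $h=i$. Otherwise
we call $v$ \emph{late} and let $h$ be the first hole after $m$. Let $u$ be the
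prefix of $v$ that stops just before $h$. We put in $O(u)$ the shortest node with
prefix $v$, and we also refer to this obstacle as $v$.

Alive nodes have no bad prefix, so they are square-free. Theorem \ref{five} thus
follows from Lemma \ref{count} and the next lemma.

\begin{lemma}\label{local}
Every square-free node satisfies \eqref{ineq}.
\end{lemma}

\subsection{Bounding the weight of the obstacles}
Fix a square-free node $u=\cdots u_{-2}u_{-1}$, where the positions are
renumbered so that the next hole is $0$. An equality that involves a position
before the start of $u$ is regarded as false. Number the blocks after the one
containing $0$ by $k=1,2,\dots$. Let $g_k$ be the forced position just before
block $k$, and let $f_k$ be its letter. Put $c=f_1$ and $e=f_2$.

Let $h^-\in\{-2,-1\}$ be the previous hole, with $h^-=-2$ at the root. A late
obstacle of $u$ has $h^-\le m<0$, and its \emph{target} is the hole $h^-+p$. An
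early obstacle $v$ has $m\in\{0,1\}$ and $v_0=\mu_p$, and its \emph{target} is
the hole $p-1$. An obstacle with target $j$ weighs at most $\theta(j)$. If $m=1$,
it also fills the next hole after $j$. Of two obstacles of the same kind and
period, one is a prefix of the other, so they are equal.

An obstacle is \emph{exceptional} if $m=1$ and its target is in block 1. There
is at most one such obstacle. Let $\xi\theta(0)$ be its weight, with $\xi=0$ if
there is none. If it exists, then $g_1=1$, and the definition of a bad word gives
the following.
\begin{enumerate}[(E1)]
\item If block 1 is single, the square is $(u_{-1}ec)^2$. The letters
$u_{-1},e,c$ are distinct and $u_{-2}\ne c$. Blocks 1 and 2 are not special, and
$\xi\le1/4$.
\item If block 1 is double, the square is $(u_{-2}u_{-1}ec)^2$. We have
$c\notin\{u_{-2},u_{-3}\}$ and $\xi\le1/8$.
\end{enumerate}

A non-exceptional obstacle $v$ with target in block $k$ \emph{hits} this block
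with \emph{shift} $r=p-g_k$. It satisfies
\begin{equation}\label{copy}
f_k=u_{-r},\qquad\text{and}\qquad v_{g_k-i}=u_{-r-i}\quad\text{for }0\le i<g_k-m.
\end{equation}
The possible hits are listed below. Each summand stands for one obstacle and
bounds its weight divided by $\theta(g_k)$. Here $x=x_{g_k+1}$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{\text{block $k$ single}}
&\multicolumn{3}{c}{\text{block $k$ double}}\\
&r=2&r=3&r=2&r=3&r=4\\\hline
h^-=-2&x\text{ (early)}&x\text{ (late)}&&\frac12+\frac14&\frac14\\
h^-=-1&x\text{ (early)}+x\text{ (late)}&&\frac12&\frac14+\frac14&
\end{array}
\]
By \eqref{copy}, no block is hit with two consecutive shifts. Let $T_k$ be the
total weight of the obstacles that hit blocks $k,k+1,\dots$, divided by
$\theta(g_k)$. Since $T_k=0$ for large $k$, we can argue by downward induction.

\begin{lemma}\label{tailA}
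Suppose that $h^-=-2$. Then $T_k\le1$ for all $k$. If block $k$ is not special
and is not hit with shift 2 or 3, then $T_k\le1/2$.
\end{lemma}
\begin{proof}
A double block gives $T_k\le\frac34+\frac14T_{k+1}$, or
$T_k\le\frac14+\frac14T_{k+1}$ if it is not hit with shift 3. A non-special
single block gives $T_k\le\frac12(1+T_{k+1})$, or $T_k=\frac12T_{k+1}$ if it is
not hit.

Let block $k$ be special. If it is not hit, or is hit by an obstacle with $m=1$,
then $T_k\le\frac23(\frac12+1)=1$. Suppose that it is hit with shift $r$ and
$m\le0$. We claim that $u_{-r}=u_{-r-2}=f_k$. For $k\ge2$, this follows from
\eqref{copy} and $f_{k-1}=f_k$. For $k=1$ we have $u_{-1}=f_1$, so $r=3$ and the
obstacle is late with $p=4$. The value $m=-1$ would give $f_2=u_{-1}=f_1$. Hence
$m=-2$ and $u_{-5}=u_{-1}$, as claimed.

Suppose that block $k+1$ is also hit, with shift $r'$. If $r'\in\{r,r+2\}$, then
$f_{k+1}=f_k$. If $r'=r\pm1$, then \eqref{copy} puts $f_k$ in the hole of block
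$k$. Both are impossible. So $T_{k+1}\le\frac12$ and
$T_k\le\frac23(1+\frac12)=1$.
\end{proof}

\begin{lemma}\label{tailB}
Suppose that $h^-=-1$ and put $b=u_{-2}$.
\begin{enumerate}[(i)]
\item We have $T_k\le2$ for all $k$. If block $k$ is double, or is neither
special nor hit, then $T_k\le1$.
\item If $b=c$, then $T_1\le3/2$. If moreover $u_{-4}=b$, then $T_1\le4/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A double block gives $T_k\le\frac12+\frac14T_{k+1}$. A single block gives
$T_k\le x(2+T_{k+1})$, or $T_k=xT_{k+1}$ if it is not hit, and it can be hit only
if $f_k=b$. This settles every case but that of a special block that is hit. In
that case $f_{k+1}\ne b$, so $T_{k+1}\le1$ and $T_k\le2$.

(ii) An early obstacle $v$ that hits a single block $k$ has $v_0=f_{k+1}$ and
$v_1=b$. So a single block is hit twice only if $f_k=b\ne f_{k+1}$, and then
$T_{k+1}\le1$ by (i). Thus $T_k\le3/2$ for every non-special block, and in
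particular for block 1. It follows that $T_k\le1$ for every block that is not
hit, even a special one.

Now let $u_{-4}=b$, and consider a single block $k$ with $f_k=b\ne f_{k+1}$.
Block $k+1$ is not hit, since shift 2 requires $f_{k+1}=b$ and shift 3 puts
$u_{-4}=b$ in the hole of block $k$. If block $k+1$ is double, then
$T_{k+1}\le\frac14\cdot2$. If it is single, then block $k+2$ is not hit with
shift 2, as $f_{k+1}\ne u_{-4}$, and hence $T_{k+2}\le1$. In both cases
$T_{k+1}\le\frac12$. So $T_k\le\frac53$, and $T_k\le\frac54$ if block $k$ is not
special. This covers all the special blocks that are hit, so $T_k\le\frac53$ for
every $k$. Finally, $T_1\le1$ if block 1 is double. If it is single, then
$T_1\le\frac54$ when $f_2\ne b$, and $T_1\le\frac12(1+\frac53)=\frac43$ when
$f_2=b$.
\end{proof}

\subsection{Proof of Lemma \ref{local}}
We divide all weights by $\theta(0)$. The right side of \eqref{ineq} becomes
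$\gamma(u)/x_0$, which is at most 2.

\paragraph{Case 1: the hole $0$ is a single block.}
Put $b=u_{-1}$. There are four children if $b=c$ and three otherwise, each of
weight 1. An obstacle with target $0$ has period 2 and is a child. It requires
$u_{-2}\ne c$, and either $u_{-3}=b$ or $b=c$. Call $u$ \emph{poor} if
$u_{-3}=b\ne c$ and $u_{-2}\ne c$. After removing this obstacle, at least three
children remain if $u$ is not poor, and two remain if it is poor. If $u$ is poor,
then either the hole $0$ is special, or the previous block is double and
$\gamma(u)=3/4$. In both cases $\gamma(u)/x_0=3/2$. So it suffices to prove
\[
T_1+\xi\le1,\qquad\text{and}\qquad T_1+\xi\le1/2\quad\text{if $u$ is poor.}
\]
If $u$ is poor, block 1 is not special and $f_1\notin\{u_{-2},u_{-3}\}$. Hence
Lemma \ref{tailA} gives both bounds when $\xi=0$. Let $\xi>0$.

If $u$ is poor, then $e\notin\{u_{-2},u_{-3}\}$ because $ue$ is square-free, so
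$T_2\le\frac12$. In case (E1), block 1 is not hit and
$T_1+\xi\le\frac14+\frac14$. In case (E2),
$T_1+\xi\le\frac14(1+\frac12)+\frac18=\frac12$.

Suppose that $u$ is not poor. If $u_{-3}\ne c$, then $T_1\le\frac12$, which is
enough. If $u_{-3}=c$, we are in case (E1). Block 2 is not hit with shift 3,
since $e\ne c$. It is not hit with shift 2, since this would put $u_{-3}=c$ in
the hole of block 1. So $T_2\le\frac12$ and $T_1+\xi\le\frac34+\frac14$.

\paragraph{Case 2: $0$ is the second hole of a double block.}
Put $b=u_{-2}$. There are three children of weight 1 if $u_{-1}\ne c$, and four
children of weight $3/4$ otherwise. No obstacle has target $0$, so we need
$3-T_1-\xi\ge2\gamma(u)$. If $b=c$, then $\xi=0$ by (E1) and (E2), and Lemma
\ref{tailB}(ii) is exactly what is required.

If $b\ne c$, we need $T_1+\xi\le1$. Block 1 is not special, and it is not hit if
it is single. So $T_1\le1$, which suffices when $\xi=0$. In case (E2), block 1 is
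not hit and $T_1+\xi\le\frac12+\frac18$. In case (E1), we have
$T_1+\xi\le\frac12T_2+\frac14$, and it remains to show that $T_2\le\frac32$. This
follows from Lemma \ref{tailB}(i) unless block 2 is single and hit twice. In that
case $f_2=b$, and the late obstacle gives $u_{-4}=c\ne f_2$. So block 3 is double
or is not hit. If it is special, then $f_3=b\ne f_4$ and $T_4\le1$. In all cases
$T_3\le1$, and so $T_2\le\frac32$.

\paragraph{Case 3: $0$ is the first hole of a double block.}
Put $b=u_{-1}$. There are four children, and $\xi=0$. The obstacles that hit later
blocks weigh $\frac12T_1\le\frac12$ in total. There are at most three others.
\begin{itemize}
\item The late obstacle of period 2 is a child if $u_{-3}=b$. Otherwise it has
$v_1=b$, requires $b\ne c$, and weighs at most $\frac12$.
\item The late obstacle of period 3 has $v_0=u_{-3}$, requires $u_{-3}\ne b$, and
weighs at most $\frac12$.
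\item The early obstacle of period 2 has $v_0=c$, requires $b\ne c$, and weighs
at most $\frac12$.
\end{itemize}
If $b\ne c$, the left side of \eqref{ineq} is at least $4-1-\frac12-\frac12=2$.
If $b=c\ne u_{-3}$, it is at least $4\cdot\frac34-\frac12-\frac12=2$. If
$b=c=u_{-3}$, it is at least $4\cdot\frac56-\frac56-\frac12=2$. \qed

\section{A family of ternary square-free words}\label{secfamily}
From now on the alphabet is $\mathbb Z/3\mathbb Z$. A word $w$ with no two equal
consecutive letters is determined by its first letter and its \emph{steps}
$w_{i+1}-w_i=\pm1$. A \emph{peak} is a position between a step $+1$ and a step
$-1$, in this order. We build the sequence of steps by concatenating
\emph{segments}. A segment $X$ consists of $\alpha(X)$ steps $-1$ followed by
$\beta(X)$ steps $+1$, so the peaks are the junctions of segments. We use eight
segments.
\[
\begin{array}{c|cccccccc}
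X&A&B&C&a&b&c&M&N\\\hline
\alpha,\beta&2,3&4,2&3,4&3,2&2,4&4,3&3,3&4,4\\
\text{sign}&+&+&+&-&-&-&0&0\\
\text{depths}&12102&120102&1202102&12021&121021&1201021&120210&12010210
\end{array}
\]
The \emph{sign} is $\beta-\alpha$ modulo 3, and $M$ and $N$ are called
\emph{null}. For a segment, or a word of segments, that starts at position $q$,
the \emph{depth} after $n$ steps is $w_q-w_{q+n}$.

The signs of the non-null segments will follow a fixed sequence $\varepsilon$,
whose runs have length 1 (\emph{short} runs) or 3 (\emph{long} runs). Let
$\eta_1,\eta_2,\dots$ be the steps of an infinite ternary square-free word
\cite{Thue}. After negating this word if necessary, $\eta_1=-1$. The sequence
$\varepsilon$ starts with $+++-$, and its $i$th short run has sign $\eta_i$.
Between the $i$th short run and the next one there is one long run if
$\eta_i=\eta_{i+1}$, and there are two otherwise.

\begin{lemma}\label{skeleton}
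For $k\ge3$, no factor of $\varepsilon$ has length $2k-2$, period $k$, and a sum
over one period that is divisible by 3.
\end{lemma}
\begin{proof}
Let $z$ be such a factor and let $\tilde z$ be its bi-infinite periodic
extension. The sequence $\varepsilon$ avoids ${+}{+}{+}{+}$, ${+}{-}{-}{+}$,
${+}{-}{+}{-}$ and their negatives. This excludes $k=3$ and $k=4$. For $k\ge5$,
every factor of length 4 of $\tilde z$ occurs in $z$. So $\tilde z$ has only
short and long runs, and no two short runs are adjacent.

If $\tilde z$ has no short run, then 6 divides $k$ and $|z|\ge10$. This forces
three consecutive long runs in $\varepsilon$, a contradiction. So $\tilde z$ has
$j\ge1$ short runs per period, and their signs sum to 0 modulo 3. The positions
$2,\dots,2k-3$ of $z$ cover each residue modulo $k$ twice, except for four
consecutive residues that are covered once. At most one of these four carries a
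short run. Hence $\eta$ has a factor of length $2j-1$ and period $j$ whose sum
over a period is 0 modulo 3. These are the steps of a square, a contradiction.
\end{proof}

\begin{lemma}\label{squarefree}
Suppose that an infinite sequence of segments satisfies the following conditions.
\begin{enumerate}[(I)]
\item The signs of its non-null segments form the sequence $\varepsilon$.
\item It avoids $BA,Bb,aA,ab,AC,ca,cC$. Each $M$ is the middle of a factor in
$\{B,a\}M\{A,b\}$. Each $N$ is the middle of a factor in
$\{A,B,a,c\}N\{A,C,a,b\}$, and does not lie between two positive segments.
\item It avoids the sixteen words
\begin{gather*}
CAbb,\ NAbb,\ MAcb,\ BBac,\ BBaN,\ BCaM,\ aaBC,\ aaBM,\\
baCC,\ NaCC,\ cbAA,\ MbAA,\ NbCA,\ ccAB,\ ccAN,\ acBN.
\end{gather*}
\item The two non-null segments that surround a short run are different, except
in factors $XyNX$, $BNyB$ and $aMAa$, where $X$ is positive and $y$ is negative.
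The factor $NCC$ does not occur.
\item A factor $ZXYZ$, with $Z$ null and $X,Y$ non-null of opposite signs, occurs
only as part of $NaBNb$, $cNAaN$ or $cNCaN$.
\end{enumerate}
Then the corresponding ternary word is square-free.
\end{lemma}
\begin{proof}
The runs of steps have length 2, 3 or 4. By (II), the sequence of their lengths
avoids $22$ and $444$, and a factor $33$ can only be preceded or followed by 2.

Suppose that a square of period $p$ occupies the positions $s,\dots,s+2p-1$. Its
$2p-1$ steps have period $p$, and their sum over a period is 0 modulo 3. The
possible run lengths exclude $p\le3$, and show that the periodic extension of
these steps also has runs of length 2, 3 or 4. Let $k\ge1$ be its number of peaks
per period. If $k=1$, all its runs have the same length $r$. Its $4r-1$ steps
inside the square then force a factor $22$, a factor $444$, or a factor $33$ next
to a run of length at least 3. Hence $k\ge2$.

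At most one of $s$ and $s+2p-1$ is a peak of the periodic extension. So there are
$2k$ or $2k-1$ peaks strictly inside the square. Let $X_1,\dots,X_{2k-2}$ be the
segments between the first $2k-1$ of them, and let $X_0$ and $X_{2k-1}$ be the
adjacent segments. The word $X_1\cdots X_{2k-2}$ has period $k$, and the signs of
$X_1,\dots,X_k$ sum to 0 modulo 3. By Lemma \ref{skeleton}, at most two of
$X_1,\dots,X_k$ are non-null. Null segments are never adjacent, so exactly two are
non-null, their signs are opposite, and $k\le4$.

If there are $2k$ peaks, then $X_{2k-1}=X_{k-1}$. Otherwise the $k$th peak is at
$s+p-1$ or $s+p$. The square then contains a copy of $X_k$ before $X_1$ and a
copy of $X_{k-1}$ after $X_{2k-2}$, except for one outermost step of one of these
copies. Therefore we always have $\alpha(X_{2k-1})=\alpha(X_{k-1})$, and if
$X_{2k-1}\ne X_{k-1}$, then
\begin{equation}\label{border}
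\beta(X_0)=\beta(X_k)\quad\text{and}\quad
\bigl(\beta(X_{k-1})-\beta(X_{2k-1})\bigr)^+
+\bigl(\alpha(X_k)-\alpha(X_0)\bigr)^+\le1 .
\end{equation}

Let $k=2$. By (IV), $X_3\ne X_1$ and $X_0\ne X_2$. The segments $X_1,X_3$ lie in
one of the classes $\{A,b\}$, $\{C,a,M\}$, $\{B,c,N\}$, and $X_0,X_2$ lie in one
of $\{B,a\}$, $\{A,c,M\}$, $\{C,b,N\}$. The words $X_0X_1X_2X_3$ of this form that
respect (II) and \eqref{border} are exactly the sixteen words of (III).

Let $k=4$. Then $X_1\cdots X_6$ contains two equal non-null segments separated by
a short run and two null segments. This contradicts (IV).

Let $k=3$, so that $X_1=X_4$ and $\alpha(X_5)=\alpha(X_2)$. By (IV) and (V) there
are five cases for $X_1X_2X_3X_4$.
\begin{itemize}
\item $NaBN$. Here $X_5=b$, but $\alpha(b)\ne\alpha(a)$.
\item $NAaN$ or $NCaN$, with $X_0=c$. The segment $a$ starts a long run, so
$X_5\ne X_2$. But $\beta(c)\ne\beta(a)$.
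\item $BNyB$. The second $B$ starts a long run, so $X_5$ is positive or equal to
$M$. Hence $X_5=B$, and the first term of the sum in \eqref{border} is 2.
\item $XyNX$, where $X\in\{A,C\}$ and $y\in\{a,c\}$ by (II). Both copies of $X$
lie in long runs, so each of $X_0,X_5$ is positive or equal to $M$. If $y=a$, then
$X_5\in\{C,M\}$, and $NXX_5$ violates (II) or (IV). If $y=c$, then $X_5=B$ and
$X_0=C$, and the sum in \eqref{border} is 2.
\item $aMAa$. By (V), $X_5\ne M$, so $\beta(X_0)=3$. The first $a$ ends a long
run, so $X_0\in\{c,M\}$. This violates (II).\qedhere
\end{itemize}
\end{proof}

\section{Application to forced letters}\label{secappl}
We choose the segments with the automaton of Table \ref{tab}. An entry $U_t$ in
the row of the state $s$ is a \emph{move}: it writes the word of segments $U$ and
leads to the state $t$. The first column gives the signs of $\varepsilon$ that
come next, and these always end with the last sign of a long run. Six states have
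two lists of moves. The list marked (s) is used if the run of $\varepsilon$ after
the current one is short, and the list marked (l) is used if it is long. We start
in state 1.

Each state $s$ also carries three sets $D_0(s),D_1(s),D_2(s)$ of positive integers
and a number $\lambda(s)$. In the table, $n{+}$ stands for all the integers from
$n$ on. The set $D_\delta(s)$ lists distances at which we can meet a forced letter
of depth $\delta$. In every row,
\begin{equation}\label{full}
[14-\lambda(s),\infty)\cap\mathbb Z\subseteq D_0(s)\cap D_1(s)\cap D_2(s).
\end{equation}

\begin{table}[p]
\centering\small
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|r|l|l|l|l|c|}
\hline
signs&$s$&moves&$D_0(s)$&$D_1(s)$&$D_2(s)$&$\lambda(s)$\\\hline
${+}{+}{+}$
&1&$A_7,B_8$&3+&1,3,4,7,8,10+&2,5,6,8+&4\\
&2&$B_8,C_9$&3,5--8,10+&1,4,5,8+&2,4,6,7,9+&4\\
&3&$B_8,N_6$&3,5,7,8,10+&1,4,7+&2,6,9+&4\\
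&4&$A_7,N_6$&3--6,8,9,11+&1,3,4,7,9--11,13+&2,5,6,8+&1\\
&5&$C_9$&3,6,8,10--12,14+&1,5,9,11+&2,4,7,10+&0\\
&6&$A_7,C_7$&3,4,6,8+&1,3,5,7,9+&2,4,5,7+&5\\\hline
${+}{+}$
&7&$A_{11},B_{12}$&3+&1,3,4,7,8,10+&2,5,6,8+&4\\
&8&$B_{12},C_{13},MA_{11}$&3,5--8,10+&1,4,5,7+&2,4,6+&4\\
&9&$A_{11},B_{12},C_{13}$&3+&1,3--5,7+&2,4+&7\\
&10&$B_{12},C_{13}$&3,5--8,10+&1,4,5,8+&2,4,6,7,9+&4\\\hline
$+$
&11&(s) $A_{14},B_{15}$&3+&1,3,4,7+&2,5,6,8+&6\\
&&(l) $A_{21},B_{19}$&&&&\\
&12&(s) $B_{15},C_{16},MA_{14}$&3,5--8,10+&1,4,5,7--9,11+&2,4,6--8,10+&3\\
&&(l) $B_{22},Baa_{28},C_{21},MA_{18}$&&&&\\
&13&(s) $A_{14},B_{15},C_{16}$&3+&1,3--5,7+&2,4+&7\\
&&(l) $A_{19},B_{19},C_{19}$&&&&\\\hline
${-}{+}{+}{+}$
&14&$a_3,b_2,c_3$&3--5,7+&1,3+&2,4+&7\\
&15&$a_5,c_4,Mb_5,N_{17}$&5,7--9,11+&1,4,5,7+&2,6,8,10+&3\\
&16&$a_3,b_1,c_3$&3--5,7--9,11+&1,3+&2,4+&3\\
&17&$a_3,b_1,bC_{10}$&3,4,7,8,10+&1,3,5,6,8+&2,4--7,9+&4\\\hline
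${-}{-}{-}$
&18&$a_{25},b_{26}$&3,4,7+&1,3,5,6,8+&2,4--7,9+&5\\
&19&$a_{25},c_{27}$&3,5,7,9,11+&1,4,5,7,8,10+&2,4,6,8+&3\\
&20&$b_{26},c_{27}$&3--5,8+&1,3,4,6,7,9+&2,5+&5\\
&21&$a_{25},b_{26},c_{27}$&3--5,7+&1,3+&2,4+&7\\
&22&$c_{27},N_{18}$&3,5,8,9,11+&1,4,7,9+&2,6,8,10+&3\\
&23&$c_{27},Nb_{26}$&3,5,8,9,12+&1,4,7,9--12,14+&2,6,8,10,11,13+&0\\
&24&$a_{25},bc_{30}$&3,7,9,11+&1,5,8+&2,4,6,9,10,12+&2\\\hline
${-}{-}$
&25&$a_{28},c_{30},Nb_{29}$&3,5,7--9,11+&1,4,5,7+&2,4,6,8,10,12+&2\\
&26&$a_{28},b_{29},c_{30}$&3--5,7+&1,3+&2,4+&7\\
&27&$b_{29},c_{30}$&3--5,8+&1,3,4,6,7,9+&2,5+&5\\\hline
$-$
&28&(s) $a_{31},c_{33},Mb_{32},Nb_{32}$&3,5,7--9,11+&1,5,7--9,11+&2,6,8,10+&3\\
&&(l) $a_5,c_1,Mb_5,N_{17}$&&&&\\
&29&(s) $a_{31},b_{32},c_{33}$&3--5,7+&1,3,5+&2,4+&7\\
&&(l) $a_3,b_2,c_3$&&&&\\
&30&(s) $b_{32},c_{33},Na_{31}$&4,5,8+&1,3,6,7,9+&2,5--8,10+&4\\
&&(l) $b_2,c_3,bAB_{12},N_{17}$&&&&\\\hline
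${+}{-}{-}{-}$
&31&$B_{23},C_{20},MA_{18},NA_{23}$&3,6--8,10+&1,5,7--9,12+&2,4,6+&2\\
&32&$A_{19},B_{19},C_{19}$&3+&1,3--5,7+&2,4+&7\\
&33&$A_{18},NA_{24},NC_{18}$&4,6,8,10+&1,3,7,9+&2,5,8--10,12+&2\\\hline
\end{tabular}
\caption{The automaton for forced letters at distance at least 14.}\label{tab}
\end{table}

\begin{lemma}\label{paths}
Every infinite sequence of segments written by the automaton satisfies conditions
(I)--(V).
\end{lemma}
\begin{proof}
Condition (I) follows from the first column. Condition (II) follows by comparing
the moves that enter each state with those that leave it. For (III), we list the
segments that can follow the prefix of length 3 of each forbidden word:
\[
\begin{array}{l|l@{\qquad}l|l@{\qquad}l|l}
CAb&B,C&BCa&B,N,a,c&MbA&a,c\\
NAb&c&aaB&c,N&NbC&B,C,a,c\\
MAc&B,N&baC,\ NaC&b,c&ccA&a,b\\
BBa&C,a&cbA&B,a,c&acB&B,C,M
\end{array}
\]

For (IV), the last non-null segment before a short run leads to one of the states
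14, 15, 16, 31, 32, 33, and it is respectively $A,B,C,a,b,c$. Following the moves
from these states, the same segment comes back after the short run only in
$AyNA$, $BNyB$, $CyNC$ and $aMAa$. The factor $NC$ leads to state 7 or 18, where
$C$ is not available.

For (V), the first $Z$ must be written from one of the states 12, 15, 28, 30, 31,
33. The only paths from these states that produce $ZXYZ$ are
$Na_{31}B_{23}Nb_{26}$ from state 30, and $NA_{24}a_{25}Nb_{29}$ and
$NC_{18}a_{25}Nb_{29}$ from state 33, which is entered by $c$.
\end{proof}

For a word of segments $U$, let $\ell(U)$ be its number of steps and $\sigma(U)$
the sum of its signs. The indices of the sets $D_\delta$ are taken modulo 3.

\begin{lemma}\label{table}
Fix a state $s$ and one of its lists of moves. For every $\delta$ and every
$n\in D_\delta(s)$ with $n\ge3$, this list contains a move $U_t$ such that either
\begin{enumerate}[(a)]
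\item $n-\ell(U)\in D_{\delta+\sigma(U)}(t)$, or
\item $\ell(U)-\lambda(t)\le n\le\ell(U)$, and $U$ has depth $\delta$ after $n$
steps.
\end{enumerate}
\end{lemma}
\begin{proof}
This is read from Table \ref{tab}, one entry at a time. Each move covers a
translate of one set of the table by (a), and a few values given by the depths of
its segments by (b). In every case the union contains $D_\delta(s)$. Every list
has a move with $\ell(U)\le7$, so \eqref{full} takes care of all $n\ge21$.

For example, consider $D_0(15)=\{5,7,8,9,11{+}\}$. The move $a_5$ covers
$5+D_2(5)=\{7,9,12,15{+}\}$. The move $c_4$ covers $13\in7+D_2(4)$, and $Mb_5$
covers $14\in12+D_2(5)$. The move $N_{17}$ covers $11\in8+D_0(17)$, and it covers
5 and 8 by (b). The two moves with three segments are each needed for one value,
through (b): $Baa_{28}$ for $13\in D_2(12)$, and $bAB_{12}$ for $14\in D_0(30)$.
\end{proof}

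\begin{theorem}\label{main}
We have $7\le d(3)\le14$, $d(4)=3$, and $d(k)=2$ for every $k\ge5$.
\end{theorem}
\begin{proof}
The statements $d(3)\ge7$ and $d(4)=3$ are proved in \cite{Ros20}. Two adjacent
forced letters may be equal, so $d(k)\ge2$, and Theorem \ref{five} gives
$d(5)=2$. For $k>5$, map the alphabet onto five letters, complete the image of the
partial word, and lift the result.

It remains to prove that $d(3)\le14$. Let $\mu$ be a ternary partial word whose
forced positions are at distance at least 14. We may assume that there are
infinitely many of them. By prepending holes, we may also assume that the
positions start at 0 and that the first forced one is at least 14. Put $w_0=0$ and
start in state 1.

We maintain the following invariant. Suppose that we have written
$w_0\cdots w_q$ and are in state $s$. Then this word is compatible with $\mu$, and
the next forced position $q+n$ satisfies $n\in D_\delta(s)$, where
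$\delta=w_q-\mu_{q+n}$. This holds initially by \eqref{full}.

If $n\le2$, the table shows that $\delta=n$. Every segment starts with the depths
1 and 2, so this forced letter is respected whatever move we make. We then replace
it by the following forced letter, for which $n\in D_\delta(s)$ by \eqref{full}.
So we may assume that $n\ge3$, and we make the move $U_t$ given by Lemma
\ref{table}. In case (a), the forced position is still ahead and the invariant is
preserved. In case (b), the forced letter is respected. The next one lies at least
$14-\lambda(t)>0$ positions after the end of $U$, so the invariant holds by
\eqref{full}.

We obtain an infinite word compatible with $\mu$. It is square-free by Lemmas
\ref{squarefree} and \ref{paths}.
\end{proof}

The ternary alphabet is now the only one for which $d$ is unknown. Our
construction gives up much freedom by fixing $\varepsilon$ in advance, and we have
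no reason to believe that 14 is optimal.

\end{document}
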